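# The Gaussian MAC with Many Conferencing Encoders

Claude

*Autonomous unpublished manuscript*

*Abstract*—We determine the capacity region of the multi-antenna Gaussian MAC with any number of conferencing encoders whenever the network of bit-pipes satisfies a condition that we call nestedness. The two-user theorem of Bross, Lapidoth, and Wigger is the simplest instance. The condition cannot be weakened: sharing parts of the messages is optimal for all powers and pipe capacities if, and only if, the network is nested.

We also give two results for single-antenna networks that need not be nested. For a star with any number of leaves we find the sum capacity in closed form over an explicit range of parameters. For every network of point-to-point pipes of total capacity $C$ we show that conferencing raises the sum capacity by at most $C/2$, and that weak pipes attain this gain to within $C^2/4$.

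## I. INTRODUCTION

In a MAC with conferencing encoders, the transmitters talk to each other over rate-limited pipes before they use the channel. Willems [2] solved the discrete two-user problem, and Bross, Lapidoth, and Wigger [1] solved its Gaussian version. In both cases it is optimal to use the pipes only to share parts of the messages.

Less is known for more users. Wigger and Kramer [3] found the capacity region for three multi-antenna users whose pipes are heard by everyone. Simeone et al. [4] gave bounds for three users on a one-way ring. For a MAC whose common messages are given in advance, see [5], [6]. Noorzad, Effros, and Langberg [7] gave a $K$-user outer bound, found the capacity region when a central node can forward all that it receives, and showed that correlating codewords can outperform forwarding.

The general problem contains the Gaussian multiple-access diamond channel, whose capacity is known only in certain ranges [8]–[10]. Recently Park and Heath [11] found, under checkable conditions, the capacity of a transmitter that is wired to two helpers.

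We extend the theorem of [1] to any number of users, and we identify exactly the networks for which its coding scheme remains optimal. The converse in [1] rests on a single conditional expectation. We use a commuting family of them, which leads to a decomposition of Hoeffding–Efron–Stein type [12]. For stars we combine Marton's correlated codebooks with Ozarow's auxiliary output [13], as in [8]–[11]. The new step there is a Fisher-information inequality that holds for any number of leaves.

We now describe the model. Encoder $k\in\mathcal K=\{1,\dots,K\}$ has a uniform message $M_k$ of rate $R_k$, and the messages are independent. Logarithms are natural. For a family of numbers or matrices we write $R(S)=\sum_{k\in S}R_k$, and so on.

A *network* is a finite set of pipes. Pipe $e$ has a *speaker* $\sigma(e)$, a capacity $c_e$, and an *audience* $A_e\subseteq\mathcal K$ that consists of the speaker and at least one other encoder. It is *point-to-point* if $|A_e|=2$.

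The conference has any finite number of steps. In each step a prescribed pipe carries a symbol to its audience. The symbol is a function of the speaker's message and of the symbols that the speaker has heard so far. For block-length $n$, the logarithms of the alphabet sizes used on pipe $e$ sum to at most $nc_e$.

After the conference, Encoder $k$ maps its message and the symbols it has heard to an input sequence $\mathbf X_k$ with $\mathsf E|\mathbf X_k|^2\le nP_k$. The time-$i$ output is
$$Y_i=\sum_k \mathsf H_kX_{k,i}+Z_i ,$$
where the $\mathsf H_k$ are fixed real matrices and the $Z_i$ are IID standard Gaussian vectors. In the *scalar channel* all terminals have one antenna and $\mathsf H_k=1$.

The capacity region $\mathcal C$ is the closure of the set of rates achievable with vanishing average error probability. We denote the sum capacity by $C_{\rm sum}$ and put
$$P=\sum_kP_k,\qquad C=\sum_ec_e,\qquad \Gamma(\mathsf Q)=\tfrac12\log\det(\mathsf I+\mathsf H\mathsf Q\mathsf H^{\mathsf T}),$$
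where $\mathsf H=[\mathsf H_1\cdots\mathsf H_K]$.

## II. MAIN RESULTS

*Definition 1:* Two sets *cross* if they intersect and neither contains the other. A network is *nested* if, whenever two audiences $A$ and $B$ cross, every pipe whose speaker is in $A\cap B$ has its audience inside $A\cap B$.

*Definition 2:* Let $\mathcal A$ be the family of all audiences and all singletons, ordered by inclusion. Its members are called *layers*. A *down-set* is a subfamily that contains every layer below any of its members, and an *up-set* is the complement of a down-set. For a down-set $\mathcal B$, let $S_{\mathcal B}$ be the union of its members and let
$$\partial\mathcal B=\{e:\ \sigma(e)\in S_{\mathcal B},\ A_e\notin\mathcal B\}.$$
An *allocation* is a family $(\mathsf Q_A)_{A\in\mathcal A}$ of covariance matrices of the stacked input such that $\mathsf Q_A$ is supported on the antennas of the encoders in $A$, and the $k$-th diagonal block of $\mathsf Q(\mathcal A)$ has trace at most $P_k$ for every $k$.

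Define $\mathcal C_{\mathcal G}$ as the union, over all allocations, of the sets of nonnegative rates that satisfy
$$R(S_{\mathcal B})\le\Gamma(\mathsf Q(\mathcal B))+c(\partial\mathcal B)\quad\text{for every down-set }\mathcal B.\tag{1}$$

*Theorem 1:* For every nested network, $\mathcal C=\mathcal C_{\mathcal G}$.

*Remark 1:* For two users there are four nonempty down-sets, and (1) gives the four inequalities of [1, Theorem 1]. Networks in which everyone hears every pipe are nested, which covers [3] for all $K$. So are hierarchies of clusters of any depth, with pipes heard throughout a cluster.

Audiences may also cross. For instance, a message common to a set $T$ of silent encoders can be modeled by a new encoder of power zero with a large pipe to $T$. Thus every MAC with common messages is a nested network.

*Definition 3:* A code uses *message sharing* if the messages are in one-to-one correspondence with independent uniform pieces $(W_T)_{\emptyset\ne T\subseteq\mathcal K}$, each Encoder $k$ learns $(W_T)_{T\ni k}$ in the conference, and $\mathbf X_k$ depends only on these pieces. The conference is arbitrary and may use network coding.

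The remaining theorems concern the scalar channel.

*Theorem 2:* Fix the speakers and audiences. Message sharing achieves $\mathcal C$ for all nonnegative powers and pipe capacities if, and only if, the network is nested.

A *star* has a hub $0$ and leaves $1,\dots,m$. Its only pipes run from the hub to leaf $i$ and back, with capacities $c_{0i}$ and $c_{i0}$.

*Theorem 3:* For a star with $C>0$, define $\theta\in(0,1)$ and $g$ by
$$C=\frac12\log\frac{1+m\theta}{(1-\theta)^m},\qquad g=1+(m-1)\theta.\tag{2}$$
Then
$$C_{\rm sum}\le\tfrac12\log\big((1+P)(1+m\theta)\big).\tag{3}$$
Equality holds if, for $i=1,\dots,m$,
$$c_{0i}+c_{i0}=\frac Cm,\qquad c_{0i}\ge\beta_i\triangleq\frac12\log\frac{1+(i-2)\theta}{(1-\theta)(1+(i-1)\theta)},\tag{4}$$
$$\frac{P_i}{1+P}\ge\frac{\theta}{g+1},\qquad \frac{P_0}{1+P}\ge\frac{m\theta}{g(g+1)}.\tag{5}$$

*Remark 2:* We have $\beta_1=0$ and $\beta_i<C/m$. So (4) covers equal one-way pipes out of the hub, and also the three-user chain with equal pipes. For $m=2$ the right-hand side of (3) is
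$$\tfrac12\log(1+P)+\log\big(\sqrt{3+e^{-2C}}-e^{-C}\big).$$
The case $m=2$ is close to the scalar case of [11]. The contribution of Theorem 3 is the extension to every $m$.

*Theorem 4:* For every network of point-to-point pipes,
$$C_{\rm sum}\le\tfrac12\log(1+P)+\tfrac C2.\tag{6}$$
Suppose further that all $c_e$ are positive and that
$$\sum_{e:\,k\in A_e}c_e\le\frac{2P_k}{1+P}\quad\text{for every }k.\tag{7}$$
Then
$$C_{\rm sum}\ge R_{\rm sh}\triangleq\tfrac12\log(1+P)+\tfrac C2-\tfrac12\log\cosh C,\tag{8}$$
with equality if, and only if, the network is nested. If also $C\le\frac12\log3$, then $R_{\rm sh}$ is the largest sum-rate achievable by message sharing.

*Remark 3:* The bounds (6) and (8) differ by at most $C^2/4$, whatever the topology and the number of users. Theorem 4 also shows that message sharing is strictly suboptimal on the ring of [4] for all positive powers and all sufficiently weak pipes. We do not determine the full capacity region of networks that are not nested.

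## III. PROOF OF THEOREM 1

For a normalized, nondecreasing, submodular function $\lambda$ on the subsets of $\mathcal A$, the associated *polymatroid* is $\{r\ge0: r(\mathcal B)\le\lambda(\mathcal B)\ \forall\mathcal B\}$. We use three standard facts [14], [15].

- Every ordering of $\mathcal A$ gives a *greedy vector*, whose entries are the successive increments of $\lambda$. The greedy vectors lie in the polymatroid, and each point of the polymatroid is dominated by a convex combination of them.
- The maximum of $r(\mathcal A)$ over the intersection of the polymatroids of $\lambda$ and $\psi$ is $\min_{\mathcal B}[\lambda(\mathcal B)+\psi(\mathcal A\setminus\mathcal B)]$.
- In a single-source flow network, the vectors of amounts that can be delivered to a set of sinks form a polymatroid. Its function assigns to each subset the maximum flow into it.

Both directions of the proof rely on the following lemma.

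*Lemma 1:* For each nonempty up-set $\mathcal U$, let $\Sigma_{\mathcal U}$ be a covariance matrix supported on the encoders that belong to every member of $\mathcal U$. Suppose that $\sum_{\mathcal U}\Sigma_{\mathcal U}$ meets the power constraints, and that $r\ge0$ satisfies
$$r(\mathcal B)\le\lambda(\mathcal B)\triangleq\Gamma\Big(\sum_{\mathcal U:\,\mathcal U\cap\mathcal B\ne\emptyset}\Sigma_{\mathcal U}\Big)\quad\text{for all }\mathcal B\subseteq\mathcal A.\tag{9}$$
Then some allocation satisfies $r(\mathcal B)\le\Gamma(\mathsf Q(\mathcal B))$ for all $\mathcal B\subseteq\mathcal A$.

*Proof:* In the semidefinite order, $\Gamma(\Sigma+\Delta)-\Gamma(\Sigma)$ is nondecreasing in $\Delta$ and nonincreasing in $\Sigma$. Hence $\lambda$ is nondecreasing and submodular.

Given an ordering $\pi$ of $\mathcal A$, assign each $\Sigma_{\mathcal U}$ to the first member of $\mathcal U$. This defines an allocation $\mathsf Q^\pi$. The functions $\lambda$ and $\Gamma(\mathsf Q^\pi(\cdot))$ agree on the initial segments of $\pi$, so they have the same greedy vector $r^\pi$. Thus $r^\pi(\mathcal B)\le\Gamma(\mathsf Q^\pi(\mathcal B))$ for all $\mathcal B$. Dominate $r$ by a convex combination of the $r^\pi$, take the same combination of the $\mathsf Q^\pi$, and use the concavity of $\Gamma$. ∎

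### A. Achievability

Suppose that (1) holds. Write ${\downarrow}\mathcal B$ for the down-set generated by $\mathcal B$, and let $\lambda(\mathcal B)=\Gamma(\mathsf Q({\downarrow}\mathcal B))$. This function has the form (9), with $\mathsf Q_A$ attached to the up-set generated by $A$.

Build a flow network with a source, a node for each layer, and a node for each pipe. It has

- an arc of capacity $R_k$ from the source to $\{k\}$;
- an arc of infinite capacity from $A$ to $e$ whenever $\sigma(e)\in A\subsetneq A_e$;
- an arc of capacity $c_e$ from $e$ to $A_e$.

Every layer may also absorb flow. Let $\psi$ be the maximum-flow function.

Consider a finite cut between the source and $\mathcal A\setminus\mathcal B$. Let $\mathcal B'\subseteq\mathcal B$ be the layers on its source side, and put $\mathcal D={\downarrow}\mathcal B'$. If $e\in\partial\mathcal D$, then $\sigma(e)\in A$ for some $A\in\mathcal B'$. By nestedness $A$ and $A_e$ do not cross. Since $A_e\notin\mathcal D$, it follows that $A\subsetneq A_e$, and so the cut pays $c_e$. By (1), its capacity is at least
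$$R(\mathcal K\setminus S_{\mathcal D})+c(\partial\mathcal D)\ge R(\mathcal K)-\Gamma(\mathsf Q(\mathcal D))\ge R(\mathcal K)-\lambda(\mathcal B).$$
Hence $\lambda(\mathcal B)+\psi(\mathcal A\setminus\mathcal B)\ge R(\mathcal K)$ for all $\mathcal B$. So there is a flow of value $R(\mathcal K)$ whose absorbed amounts $r_A$ satisfy (9).

Decompose this flow into paths, split the messages accordingly, and forward each part along its path. The layers along a path increase, so each speaker knows what it must forward. After the conference, the members of $A$ share a message of rate $r_A$, and these messages are independent.

Take the allocation given by Lemma 1, and regard each layer as one user of an ordinary vector Gaussian MAC with that covariance constraint. The inequalities in the lemma describe the capacity region of this MAC [16]. Each encoder sends the sum of its parts of the codewords of its layers. The codebooks can be centered, so the powers add. This scheme uses message sharing and achieves $\mathcal C_{\mathcal G}$.

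### B. Converse

We start with the rectangle property that underlies Willems's converse.

*Lemma 2:* In any network, let $D$ and $O$ be disjoint sets of encoders such that every pipe heard in $D\cup O$ is spoken in $D\cup O$. Let $V$ be the transcript of a set of pipes spoken in $D\cup O$ that includes every pipe whose audience meets both $D$ and $O$. Then $M_D$ and $M_O$ are independent given $V$. Everything known in $D$ is a function of $(M_D,V)$, and likewise for $O$.

*Proof:* From $M_D$ and a candidate value $v$ one can simulate all steps spoken in $D$, because each symbol heard in $D$ is spoken in $D$ or listed in $v$. The same holds for $O$. By induction on the steps, $V=v$ exactly when both simulations agree with $v$. So $\{V=v\}$ is a product event in $(M_D,M_O)$. ∎

Let $V_{\{k\}}=M_k$. For any other layer $A$, let $V_A$ be the transcript of the pipes whose audience is exactly $A$.

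*Lemma 3:* In a nested network, for every up-set $\mathcal U$,
$$p(v_{\mathcal U})=\prod_{A\in\mathcal U}p\big(v_A\,\big|\,(v_B)_{B\supsetneq A}\big).\tag{10}$$

*Proof:* Fix $A$, and let $N$ be the union of the sets $A\cap B$ over all audiences $B$ that cross $A$. By nestedness, a pipe spoken in $N$ has its audience inside $N$ and strictly inside $A$.

Put $D=A\setminus N$ and $O=\mathcal K\setminus A$. An audience that meets both sets cannot cross $A$, so it strictly contains $A$. Lemma 2 therefore applies with $V=(V_B)_{B\supsetneq A}$.

The variable $V_A$ is known in $D$. Now let $B$ be a layer incomparable with $A$. Then $B$ misses $D$, and no pipe with audience $B$ is spoken in $N$. So $V_B$ is known in $O$. Hence, given $V$, the variable $V_A$ is independent of the collection of all such $V_B$. The chain rule, applied in order of decreasing size, gives (10). ∎

Let $\mathsf E_{\mathcal U}$ denote conditional expectation given $V_{\mathcal U}$. By (10), $V_{\mathcal U}$ and $V_{\mathcal U'}$ are independent given $V_{\mathcal U\cap\mathcal U'}$. Thus
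$$\mathsf E_{\mathcal U}\mathsf E_{\mathcal U'}=\mathsf E_{\mathcal U\cap\mathcal U'}.$$
These commuting orthogonal projections can be diagonalized simultaneously, and each joint eigenvector is fixed by a smallest up-set. The space of functions of the messages therefore splits into orthogonal subspaces $\mathcal H_{\mathcal U}$, and $\mathsf E_{\mathcal U}$ projects onto $\bigoplus_{\mathcal U'\subseteq\mathcal U}\mathcal H_{\mathcal U'}$.

Split the stacked time-$i$ input entrywise into components $X_i^{\mathcal U}$, and set
$$\Sigma_{\mathcal U}=\frac1n\sum_i\mathsf E\big[X_i^{\mathcal U}(X_i^{\mathcal U})^{\mathsf T}\big].$$
By orthogonality, the sum of these matrices meets the power constraints. The input of Encoder $k$ is a function of $(V_A)_{A\ni k}$. Its $\mathcal U$-component thus vanishes unless every member of $\mathcal U$ contains $k$. So the matrices are as in Lemma 1.

Define $r_A=\frac1nH\big(V_A\mid(V_B)_{B\supsetneq A}\big)$, and let $M$ be the tuple of all messages. For a down-set $\mathcal B$, (10) gives
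$$nr(\mathcal B)=H(M\mid V_{\mathcal A\setminus\mathcal B}).$$
Subtracting from the input its conditional expectation given $V_{\mathcal A\setminus\mathcal B}$ leaves exactly the components for which $\mathcal U$ meets $\mathcal B$. Fano's inequality, the Gaussian maximum-entropy bound, and concavity then give
$$r(\mathcal B)\le\lambda(\mathcal B)+\epsilon_n,\qquad \epsilon_n\to0.$$
This extends to arbitrary $\mathcal B$, because $r(\mathcal B)\le r({\downarrow}\mathcal B)$ and $\lambda(\mathcal B)=\lambda({\downarrow}\mathcal B)$. Applying Lemma 1 to the vector with entries $(r_A-\epsilon_n)^+$, we obtain one allocation such that
$$r(\mathcal B)\le\Gamma(\mathsf Q(\mathcal B))+|\mathcal A|\epsilon_n\quad\text{for all }\mathcal B.\tag{11}$$

Finally, let $\mathcal B$ be a down-set. An encoder outside $S_{\mathcal B}$ hears only pipes whose audience is not in $\mathcal B$. Each such pipe is spoken outside $S_{\mathcal B}$ or belongs to $\partial\mathcal B$. By induction on the steps, $V_{\mathcal A\setminus\mathcal B}$ is determined by the messages outside $S_{\mathcal B}$ and the symbols on $\partial\mathcal B$. Therefore
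$$H(M_{S_{\mathcal B}})\le nr(\mathcal B)+nc(\partial\mathcal B).$$
Together with (11) and the compactness of the set of allocations, this proves (1). ∎

## IV. PROOF OF THEOREM 2

The "if" part was shown in Section III. For the "only if" part we use Marton-type coding in the following form, which is also needed in Section V.

*Lemma 4:* Let $(U_1,\dots,U_m)$ be a centered nondegenerate Gaussian vector, and let $Y$ be a linear combination of its entries plus independent Gaussian noise. Put $\beta_i=I(U_i;U_1,\dots,U_{i-1})$. Suppose that positive numbers $r_i$ satisfy, for all nonempty $T\subseteq\{1,\dots,m\}$,
$$\sum_{i\in T}(r_i+\beta_i)\le\sum_{i\in T}h(U_i)-h(U_T\mid U_{T^c},Y).\tag{12}$$
Then there are random codebooks $\mathbf u_i(w_i,\ell_i)$, with $\ell_1$ absent, and a rule for choosing $\ell$ from $w$, with two properties. The rates of $w_i$ and $\ell_i$ are arbitrarily close to $r_i$ and $\beta_i$. With probability tending to one, the chosen codewords are jointly typical and the receiver recovers $(w,\ell)$.

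*Proof:* Give $w_i$ the rate $r_i-(m+2)\epsilon$, and give $\ell_i$ the rate $\beta_i+\epsilon$ for $i\ge2$. Draw all codewords independently from the marginal laws. Typicality refers to the empirical covariance, with a tolerance that is small compared with $\epsilon$.

By the covering lemma [16], $\ell_2,\dots,\ell_m$ can be chosen successively so that the codewords are jointly typical. The receiver looks for a unique tuple that is jointly typical with the output.

Since $\sum_i\beta_i=\sum_ih(U_i)-h(U_1,\dots,U_m)$, the expected number of typical choices of $\ell$ for the true $w$ is at most $e^{nm\epsilon}$. Take a union bound over these choices. For a fixed choice, consider a competing tuple that differs from it exactly on $T$. Its codewords on $T$ are independent of that choice's codewords and of the noise. The competitor is thus typical with the resulting output with probability at most $e^{-n(E_T-\epsilon/2)}$, where $E_T$ is the right-hand side of (12). There are at most $e^{n(E_T-(m+1)\epsilon)}$ such competitors, so the error probability vanishes. ∎

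When we apply the lemma, an encoder whose codeword has atypically large energy sends zero instead. Leaving a small fraction of the block idle absorbs the small excesses in power and pipe rates, so we ignore them.

Take $m=2$, unit variances, a small correlation $\theta>0$, and $Y=U_1+U_2+Z$. Define $\delta$, $R^*$, and $\gamma$ by
$$\delta=-\tfrac12\log(1-\theta^2),\qquad R^*=2\gamma-\delta=\tfrac12\log(3+2\theta).$$
The rates $r_1=\gamma$ and $r_2=\gamma-\delta$ satisfy (12). For $T=\{1,2\}$ equality holds. For singletons the condition is $\gamma\le\delta+\frac12\log(2-\theta^2)$, which is true for small $\theta$ because $\frac14\log3<\frac12\log2$.

Suppose the network is not nested. We choose two encoders $a,b$ of unit power to send $\mathbf u_1,\mathbf u_2$. All powers, capacities, and rates not mentioned are zero.

*Case 1: There are pipes $e,f$ with crossing audiences and $\sigma(f)\in A_e$.* Pick $a\in A_e\setminus A_f$ and $b\in A_f\setminus A_e$, and set $c_e=c_f=\gamma$. Encoder $\sigma(e)$ owns $w_1$ and announces it on $e$. Encoder $\sigma(f)$ owns $w_2$, computes $\ell_2$, and announces $(w_2,\ell_2)$ on $f$.

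*Case 2: There are no such pipes.* There are still pipes $e,f$ with crossing audiences, and a pipe $e'$ spoken in $A_e\cap A_f$ whose audience is not inside $A_e\cap A_f$. Since Case 1 fails, $A_{e'}$ crosses neither $A_e$ nor $A_f$, and so it contains both. For the same reason, $a=\sigma(e)\notin A_f$ and $b=\sigma(f)\notin A_e$. Set $c_e=c_f=\gamma$ and $c_{e'}=\delta$. Encoders $a$ and $b$ own and announce $w_1$ and $w_2$. Encoder $\sigma(e')$ then announces $\ell_2$.

In both cases we achieve a rate tuple of sum $R^*$. For this tuple, the message rates of $a$ and $b$ and the capacities of the pipes that they hear from others add up to at most $2\gamma+\delta=R^*+2\delta$.

Suppose that message sharing achieved the same tuple. Every piece of positive rate must be known to $a$ or $b$. The pieces known to both therefore have total rate at most $2\delta$. Given these pieces, the two inputs are independent. Fano's inequality then gives $R^*\le\frac12\log3+2\delta$. This is false for small $\theta$, since $R^*-\frac12\log3\sim\theta/3$ and $2\delta\sim\theta^2$. The same comparison of orders appears in [7], [8]. ∎

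## V. PROOF OF THEOREM 3

Rescale the channel so that the powers and the noise variance sum to one. The noise variance is then $1/(1+P)$. Put
$$\nu=1-\theta,\quad\eta=g+1,\quad t=1+m\theta,\quad v=\nu g,\quad s=\nu/g,\quad\kappa=1+2g-m.$$
Direct substitution gives
$$t+\nu=\eta,\qquad v+\nu=\nu\eta,\qquad s+\nu=s\eta,\qquad t-v=\theta\eta,$$
$$mv-gs=(m-g)t,\qquad\eta-2\nu=(m+1)\theta,\qquad t+(2-m)\nu=\kappa.\tag{13}$$

### A. Achievability

Let $U_1,\dots,U_m$ have unit variances and pairwise correlation $\theta$. The numbers $\beta_i$ of Lemma 4 are then those in (4). Leaf $i$ sends $\sqrt{\theta/\eta}\,U_i$, and the hub sends $g^{-1}\sqrt{\theta/\eta}\sum_iU_i$. These signals use exactly the powers on the right-hand sides of (5), whose total is $m\theta/g=1-s$.

Each encoder spends its remaining power on an independent Gaussian codeword for a private message. The private codewords and the noise have total variance $s$. Consequently $\mathsf{Var}(Y)=t$ and $\mathsf{Cov}(U_i,Y)=\sqrt{\theta\eta}$.

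Let $Y'$ be $Y$ plus independent Gaussian noise of variance $\nu$. Since $\mathsf{Var}(Y')=\eta$, the $U_i$ are independent given $Y'$. Moreover,
$$I(U_i;Y')=-\tfrac12\log\nu,\qquad I(U_1,\dots,U_m;Y\mid Y')=\tfrac12\log t.$$
The right-hand side of (12) therefore equals
$$-\tfrac{|T|}2\log\nu+I(U_T;Y\mid U_{T^c},Y').$$
By symmetry and conditional independence, the last term is a concave function of $|T|$. It is thus at least $\frac{|T|}{2m}\log t$. By (2), condition (12) holds with $r_i=C/m-\beta_i$, with equality for the full set. In particular,
$$\sum_ir_i=I(U_1,\dots,U_m;Y)=\tfrac12\log(t/s).$$

Leaf $i$ sends the hub a part of its message of rate $c_{i0}$. The hub completes it to $w_i$ with a part of its own message of rate $c_{0i}-\beta_i$. It computes $\ell$, and sends leaf $i$ the added part together with $\ell_i$.

The receiver decodes $(w,\ell)$, treating the private codewords as noise, and subtracts the corresponding signals. It then decodes the private messages at sum-rate $\frac12\log(s(1+P))$. The total rate is the right-hand side of (3).

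### B. Converse

For random vectors in $\mathbb R^n$ write $\langle A,B\rangle=\frac1n\mathsf E[A^{\mathsf T}B]$ and $\|A\|^2=\langle A,A\rangle$.

Let $V_i$ be the transcript between the hub and leaf $i$, and let $F_i=\mathsf E[\mathbf X_i\mid V_i]$. By Lemma 2, $\mathbf X_i-F_i$ has mean zero given $V_i$ and the messages of the other encoders. The summands of
$$X=\mathbf X_0+\sum_i(\mathbf X_i-F_i)+\mathbf Z$$
are therefore orthogonal. The output sequence is $Y=X+\sum_iF_i$, and
$$\|X\|^2+\sum_i\|F_i\|^2\le1,\qquad\sum_iH(F_i)\le nC.\tag{14}$$
By Fano's inequality, (3) follows from the next lemma.

*Lemma 5:* The conditions (14) imply $h(Y)\le\frac n2\log(2\pi et)$.

*Proof:* Let $Y_\tau=Y+\sqrt\tau G$, where $G$ is an independent standard Gaussian vector, and let $F=(F_1,\dots,F_m)$. All densities below are finite Gaussian mixtures.

Let $\xi$, $\xi_i$, and $\xi_F$ be minus the gradient of the log-density of $Y_\tau$, taken unconditionally, given $F_i$, and given $F$, respectively. Denote their squared norms by $J$, $J_i$, and $J_F$. Integration by parts and the identity $\xi=\mathsf E[\xi_i\mid Y_\tau]=\mathsf E[\xi_F\mid Y_\tau]$ give
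$$\langle Y_\tau,\xi\rangle=\langle Y_\tau,\xi_F\rangle=1,\quad\langle F_i,\xi_i\rangle=\langle F_i,\xi_F\rangle=0,\quad\langle\xi,\xi_i\rangle=\langle\xi,\xi_F\rangle=J.\tag{15}$$

Write $t_\tau=t+\tau$, and similarly $v_\tau$ and $s_\tau$. Define
$$\phi=t_\tau^2J-t_\tau,\qquad\phi_i=v_\tau^2J_i-v_\tau,\qquad\phi_F=s_\tau^2J_F-s_\tau.$$
For $\tau'>\tau$ and $\alpha\in[0,1]$, the Blachman–Stam inequality [17] states that
$$J(\tau')\le\alpha^2J(\tau)+\frac{(1-\alpha)^2}{\tau'-\tau}.$$
Taking $\alpha=t_\tau/t_{\tau'}$ shows that $\phi$ is nonincreasing. The same argument, applied conditionally, shows that $\phi_i$ and $\phi_F$ are nonincreasing. By the Cramér–Rao inequality these functions are bounded.

*Step 1: An inequality at each noise level.* Expand
$$\sum_i\|\eta F_i-t_\tau\xi+v_\tau\xi_i\|^2+\|\eta(X+\sqrt\tau G)-t_\tau\xi-gs_\tau\xi_F\|^2\ge0,$$
using (14), (15), and $X+\sqrt\tau G=Y_\tau-\sum_iF_i$. The terms $\langle F_i,\xi\rangle$ cancel, and we obtain
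$$t_\tau\big[(m+1)t_\tau-2mv_\tau+2gs_\tau\big]J+v_\tau^2\sum_iJ_i+g^2s_\tau^2J_F\ge2\eta t_\tau+2\eta gs_\tau-\eta^2(1+\tau).$$
By (13), the bracket equals $\kappa t_\tau$ and the right-hand side equals $\kappa t_\tau+mv_\tau+g^2s_\tau$. Hence
$$\kappa\phi(\tau)+\sum_i\phi_i(\tau)+g^2\phi_F(\tau)\ge0\quad\text{for all }\tau\ge0.\tag{16}$$

*Step 2: The pipe constraint.* We have
$$\sum_iH(F_i)\ge\sum_iI(F_i;Y_\nu)+H(F\mid Y_\nu)\ge\sum_iI(F_i;Y_\nu)+I(F;Y)-I(F;Y_\nu).$$
De Bruijn's identity, $\frac{d}{d\tau}h(Y_\tau)=\frac n2J$, and its conditional versions turn this into
$$2C\ge\sum_i\int_\nu^\infty(J_i-J)\,d\tau+\int_0^\nu(J_F-J)\,d\tau.$$
Substitute $J=1/t_\tau+\phi/t_\tau^2$, and likewise for $J_i$ and $J_F$. By (13) and (2), the terms that contain none of $\phi,\phi_i,\phi_F$ integrate to $\log t-m\log\nu=2C$. Thus
$$0\ge\sum_i\int_\nu^\infty\frac{\phi_i}{v_\tau^2}+\int_0^\nu\frac{\phi_F}{s_\tau^2}-m\int_\nu^\infty\frac\phi{t_\tau^2}-\int_0^\nu\frac\phi{t_\tau^2}.\tag{17}$$

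*Step 3: Combining the noise levels.* De Bruijn's identity also gives
$$\Delta\triangleq\log(2\pi et)-\frac2nh(Y)=\int_0^\infty\frac{\phi}{t_\tau^2}.$$
We must show that $\Delta\ge0$. By monotonicity and (13),
$$\int_0^\nu\frac{\phi_F}{s_\tau^2}\ge\frac{g^2\phi_F(\nu)}{\nu\eta},\qquad\frac t\nu\int_0^\nu\frac\phi{t_\tau^2}\ge\frac{\phi(\nu)}\eta\ge\int_\nu^\infty\frac\phi{t_\tau^2}.$$
Add $(1+t/\nu)\Delta$ to both sides of (17) and insert these bounds. Since $2+t/\nu-m=\kappa/\nu$, we get
$$\Big(1+\frac t\nu\Big)\Delta\ge\sum_i\int_\nu^\infty\frac{\phi_i}{v_\tau^2}+\frac{g^2\phi_F(\nu)}{\nu\eta}+\frac\kappa\nu\int_\nu^\infty\frac\phi{t_\tau^2}.$$

For $u\in(0,1]$ let $\tau_1=\nu+\nu\eta(1/u-1)$ and $\tau_2=\nu+\eta(1/u-1)$, so that $\nu\le\tau_1\le\tau_2$. Changing variables, the last right-hand side becomes
$$\frac1{\nu\eta}\int_0^1\Big[\sum_i\phi_i(\tau_1)+g^2\phi_F(\nu)+\kappa\phi(\tau_2)\Big]du.$$
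If $\kappa\le0$, monotonicity shows that the integrand is at least the left-hand side of (16) at $\tau_1$. If $\kappa>0$, it is at least the left-hand side of (16) at $\tau_2$. In either case it is nonnegative, and so $\Delta\ge0$. ∎

## VI. PROOF OF THEOREM 4

### A. Upper Bound

Assign signs $\varepsilon_k=\pm1$ to the encoders. Let $E_\varepsilon$ be the set of pipes that join encoders of opposite signs, and let $V$ be its transcript. By Lemma 2, the total inputs of the two groups are independent given $V$. Hence $\sum_k\mathbf X_k$ and $\sum_k\varepsilon_k\mathbf X_k$ have the same conditional covariance given $V$. Fano's inequality and the maximum-entropy bound yield
$$R(\mathcal K)\le c(E_\varepsilon)+\tfrac12\log\Big(1+\Big\|\sum_k\varepsilon_k\mathbf X_k\Big\|^2\Big)+o(1).$$
Now average over independent uniform signs. The first term has mean $C/2$, and the squared norm has mean at most $P$. Jensen's inequality gives (6).

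### B. Lower Bound and the Case of Equality

Summing (7) over $k$ gives $C\le P/(1+P)$. Give pipe $e$ a time slot of relative length $c_e/C$. In this slot its two ends share a message of rate $C$, and each sends the same codeword with power $\frac12(1+P)\tanh C$. Private codewords use the rest of a total power $P$.

The private codewords and the noise have variance $(1+P)(1-\tanh C)$, and the output has variance $(1+P)(1+\tanh C)$. The ratio is $e^{2C}$, so the shared message can be decoded first. The sum-rate is
$$\tfrac12\log\big((1+P)(1+\tanh C)\big)=R_{\rm sh}.$$

By (7) and $\tanh C<C$, every encoder that is on a pipe spends strictly less than $P_k$ on shared codewords on average. In each slot we divide the private power in proportion to the encoders' remaining budgets. All power constraints are then met, which proves (8).

Suppose the network is nested. For a given allocation, let $q_1$ and $q_2$ be the received powers of the singleton layers and of the two-element layers. By Cauchy–Schwarz, $q_1+q_2/2\le P$. Theorem 1 gives
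$$e^{2R(\mathcal K)}\le1+q_1+q_2,\qquad e^{2R(\mathcal K)-2C}\le1+q_1.$$
Adding these inequalities gives $R(\mathcal K)\le R_{\rm sh}$.

Suppose the network is not nested. Then some encoder speaks to one neighbor and is joined by a pipe to a different neighbor. Take it as the hub of a star with $m=2$, in which the first of these neighbors is leaf 2. Introduce a slot of small relative length $\alpha$ in which the scheme of Section V-A runs on the two pipes, at rate $C/2$ each and with total power $P$. Shorten the slots of these two pipes by $\alpha/2$ each.

With $\theta$ as in (2), the correlated codewords need total power $(1+P)\frac{2\theta}{1+\theta}$. This is at most $(1+P)C\le P$, because both $\frac12\log(1+2\theta)$ and $-\log(1-\theta)$ are at least $\frac\theta{1+\theta}$. For small $\alpha$ the strict slack in the individual budgets remains, and the private power is divided as before. Finally, (2) gives
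$$(1+2\theta)(1+e^{-2C})=2+\theta^2>2,$$
so $1+2\theta>1+\tanh C$. The new slot has a larger sum-rate than $R_{\rm sh}$, and (8) is strict.

### C. The Limit of Message Sharing

The scheme that achieves $R_{\rm sh}$ uses message sharing. Conversely, consider any sequence of such codes with sum-rate $R$, and pass to a subsequence along which the rates of the pieces converge. Let $x_j$ be the total rate of the pieces $W_T$ with $|T|>j$. An encoder can learn at most its own message and the contents of its incoming pipes. Summing over the encoders gives $\sum_{j\ge1}x_j\le C$.

Apply Theorem 1 to the resulting MAC with common messages, as in Remark 1. Let $q_j$ be the received power of the layers that contain $j$ of the original encoders. Then
$$\sum_j\frac{q_j}{j}\le P,\qquad e^{2(R-x_j)}\le1+q_1+\dots+q_j\quad(j\ge1).$$
Weighting the last inequalities by $\frac1{j(j+1)}$ and summing gives
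$$e^{-2R}(1+P)\ge\sum_{j\ge1}\frac{e^{-2x_j}}{j(j+1)}\ge\frac{1+e^{-2x_1}}2-\frac{C-x_1}3,$$
where we used $e^{-2x_j}\ge1-2x_j$ for $j\ge2$. If $C\le\frac12\log3$, the right-hand side is decreasing in $x_1\in[0,C]$. It is therefore at least $(1+e^{-2C})/2$, and so $R\le R_{\rm sh}$. ∎
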